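\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Gasket Julia sets and Euler's formula]{On gasket Julia sets, limit sets and Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zhang showed that quasiconformal maps carry no Julia set onto the Apollonian gasket, and no quadratic Julia set onto a geometrically finite gasket limit set.
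We give a short proof that needs no classification of quadratic maps.
In a round model of the limit set the rational map would be piecewise M\"obius, and Euler's formula then demands eight critical points.
The argument also covers cubic and quartic maps without critical points on the Julia set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Julia sets and Kleinian limit sets are often homeomorphic, and one would like to know when quasiconformal geometry tells them apart.
We call two subsets of $\Chat$ \emph{quasiconformally homeomorphic} if a quasiconformal homeomorphism of $\Chat$ takes one onto the other.
All rational maps have degree at least $2$.

Following \cite{LZ24}, a closed set $K\subset\Chat$ is a \emph{gasket} if the components of $\Chat-K$ satisfy the following.
\begin{enumerate}
\item They are Jordan domains.
\item The closures of two of them meet in at most one point, called a \emph{contact point}.
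\item No point lies in the closures of three of them.
\item The \emph{contact graph}, whose vertices are the components and whose edges are the contact points, is non-empty and connected.
\end{enumerate}
The contact graph is simple and planar.
A gasket is \emph{round} if its complementary components are round disks.
We give a short proof of the two main theorems of Luo and Zhang.

\begin{theorem}[\cite{LZ24}]\label{thm:A}
Let $f$ be a rational map. Then $\cJ(f)$ and the Apollonian gasket are not quasiconformally homeomorphic.
\end{theorem}

\begin{theorem}[\cite{LZ24}]\label{thm:B}
Let $f$ be a quadratic rational map, and let $\Gamma$ be a geometrically finite Kleinian group whose limit set $\Lambda$ is a gasket.
Then $\cJ(f)$ and $\Lambda$ are not quasiconformally homeomorphic.
\end{theorem}

Nearly all the difficulty lies in Theorem \ref{thm:B}.
We deduce it from the following statement, which appears to be new.

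\begin{theorem}\label{thm:C}
Let $f$ be a rational map without critical points on $\cJ(f)$.
Suppose that $\cJ(f)$ is quasiconformally homeomorphic to a gasket limit set of a geometrically finite Kleinian group.
Then at least eight Fatou components contain critical points.
In particular, $\deg f\geq 5$.
\end{theorem}

\subsection{Historical background}
It was conjectured in \cite{LLMM23} that, apart from circles and spheres, a connected Julia set is never quasiconformally homeomorphic to a limit set.
For Sierpi\'nski carpets, results in this direction come from quasisymmetric rigidity \cite{BKM09,Mer14,BLM16,Mer26}.
Luo, Mj and Mukherjee \cite{LMM26} disproved the general conjecture using the fat Basilica, but they expect it to hold for gaskets.
The gasket problem is a global one: Luo and Ntalampekos \cite{LN24} found a gasket Julia set and a gasket limit set that are locally quasiconformally homeomorphic.

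The only earlier proof of Theorem \ref{thm:B} known to us is that of \cite{LZ24}.
It replaces $f$ by a post-critically finite map of capture type, sorts such maps into three types by their shortest cycles, and finishes the hardest type by counting local geodesics in one region of the contact graph.
None of these steps is needed here.

\subsection{Strategy and techniques}
By a theorem of McMullen we may take $\Lambda$ to be round.
Suppose that $\cJ(f)$ is quasiconformally homeomorphic to $\Lambda$, and transport $f$ to a map $F$ preserving $\Lambda$.
The proof has three steps.
\begin{itemize}
\item Iteration collapses every cycle of the contact graph to an edge.
So the graph is bipartite, which gives Theorem \ref{thm:A}.
For quadratic $f$, it also follows that $\cJ(f)$ contains no critical point.
\item Zooming in with $\Gamma$ shows that $F|_\Lambda$ is assembled from finitely many M\"obius maps.
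\item The points where the M\"obius map changes are the edges of a finite planar bipartite graph.
Every vertex has valence at least $3$, and at least $4$ unless it contains a critical point.
By Euler's formula, such a graph has at least eight vertices of valence $3$.
\end{itemize}

\subsection{Notes and discussions}
The first step is due to Luo and Zhang \cite[\S3]{LZ24}, who credit McMullen with the outline of the proof of Theorem \ref{thm:A}.
We prove it in full, with some changes in the local analysis.
The use of a round model is also taken from \cite{LZ24}.

The second step follows a scheme used for carpets in \cite{Mer14,BLM16}: rescale, pass to a limit, and show that the sequence stabilizes.
It uses the global rigidity of Schottky sets \cite{BKM09}, the one substantial result we cite that the proof in \cite{LZ24} does not need.
An example of a local piecewise M\"obius branched map of a gasket limit set is given in \cite[Corollary 1.6]{LN24}.

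The third step is modelled on Cauchy's proof of the rigidity of convex polyhedra.
The fact that a non-M\"obius $C^1$ piecewise M\"obius circle homeomorphism has at least four break points is known (cf.\ \cite{MRW22}).
It is a discrete relative of Ghys's theorem on the zeros of the Schwarzian derivative (cf.\ \cite{OT99}).

We make no claim about general gasket limit sets when $\deg f\geq5$, or when $\deg f\in\{3,4\}$ and $\cJ(f)$ contains a critical point.

\subsection{Structure of the paper}
Facts about Kleinian groups are collected in \S\ref{sec:KG}.
The three steps occupy \S\ref{sec:dyn}, \S\ref{sec:PM} and \S\ref{sec:BG}.
Theorem \ref{thm:A} is proved in \S\ref{sec:dyn}, and Theorems \ref{thm:B} and \ref{thm:C} in \S\ref{sec:BG}.

\section{Round models for gasket limit sets}\label{sec:KG}
In this section we state two known theorems and record three properties of round limit sets.
For background on Kleinian groups, see \cite{MT98}.

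\subsection{Uniformization and rigidity}
Let $\Gamma$ be geometrically finite with gasket limit set.
Passing to a subgroup of finite index does not change the limit set, so we take $\Gamma$ torsion-free.
The components of the domain of discontinuity are Jordan domains, so the conformal boundary is incompressible and has no accidental parabolics.
An essential cylinder would give a loxodromic element preserving two components, whose closures would then share its two fixed points.
Hence $\Gamma$ is acylindrical (see also \cite[Proposition B.2]{LZ23}), and the following applies.

\begin{theorem}[{\cite[Corollary 4.3]{McM90}}]\label{thm:McM}
A torsion-free, geometrically finite, acylindrical Kleinian group is quasiconformally conjugate to one whose convex core has totally geodesic boundary.
\end{theorem}

By a \emph{Kleinian packing} we mean a round gasket that is the limit set of a torsion-free geometrically finite group.
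Thus every limit set in Theorems \ref{thm:B} and \ref{thm:C} is quasiconformally homeomorphic to a Kleinian packing.

\begin{theorem}[{\cite[Theorem 1.1]{BKM09}}]\label{thm:BKM}
Let $X\subset\Chat$ be the complement of at least three disjoint open round disks, and suppose that $X$ has area zero.
If a quasiconformal homeomorphism $h$ of $\Chat$ maps each of these disks onto a round disk, then $h$ agrees on $X$ with a M\"obius map.
\end{theorem}

The disks in Theorem \ref{thm:BKM} are allowed to be tangent.

\subsection{Kleinian packings}
Let $\Lambda$ be a Kleinian packing with group $\Gamma$, and let $\cP$ be its infinite set of complementary disks.
The circle $\partial D$ of each $D\in\cP$ bounds a plane in $\Hyp^3$, and these planes bound the convex hull of $\Lambda$.
Write $d(D,D')$ for the distance between two such planes.

\begin{lem}\label{lem:KP}
A Kleinian packing has the following properties.
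\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item It has area zero.
\item Only finitely many values $d(D,D')$ lie in any bounded interval.
\item Its contact graph contains a cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Ahlfors's theorem for geometrically finite groups \cite{Ahl66}.

Doubling the convex core along its boundary gives a complete hyperbolic $3$-manifold of finite volume.
It has only finitely many closed geodesics below any given length.
If $d(D,D')>0$, then the common perpendicular of the two planes doubles to a closed geodesic of length $2d(D,D')$.
This proves (2).

For (3), remove small cusp neighborhoods from the convex core to get a compact aspherical $3$-manifold $N$.
Its boundary consists of tori, one for each cusp of rank two, and a closed surface $S$.
The surface $S$ is the truncated geodesic boundary together with one annulus for each cusp of rank one, so $\chi(S)<0$.

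The rank one parabolic points are exactly the contact points.
Indeed, the product of the reflections in two tangent circles is a parabolic element for the double, so their contact point is a cusp; conversely, each rank one cusp lies between two boundary planes.
So the preimage of $S$ in the universal cover of $N$ consists of one contractible piece for each disk, joined by one strip for each contact point.
It is therefore homotopy equivalent to the contact graph.
If this graph were a tree, then $S\hookrightarrow N$ would be a homotopy equivalence.
This would give $\chi(S)=\chi(N)=\frac12\chi(\partial N)=\frac12\chi(S)$, contradicting $\chi(S)<0$.
\end{proof}

\section{Dynamics on the Fatou graph}\label{sec:dyn}
In this section $f$ is a rational map whose Julia set is quasiconformally homeomorphic to a round gasket.
Let $\cG$ be the contact graph of $\cJ(f)$, also called the \emph{Fatou graph}.
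A vertex is \emph{critical} if the corresponding Fatou component contains a critical point.

\begin{theorem}[cf.\ {\cite[\S3]{LZ24}}]\label{thm:collapse}
The map $f$ induces a map $f_*:\cG\to\cG$ sending edges to edges.
Every cycle of $\cG$ is mapped onto a single edge by some iterate of $f_*$.
\end{theorem}

We first draw the consequences that we need.

\begin{cor}\label{cor:bip}
The graph $\cG$ is bipartite.
If it contains a cycle, then it has at least two critical vertices.
\end{cor}
\begin{proof}
An iterate maps any given cycle to a closed walk of the same length along one edge.
So its length is even.

If $U$ is not critical, then $f:U\to f(U)$ is a conformal isomorphism of Jordan domains.
So $f$ is injective on $\partial U$, and distinct edges at $U$ have distinct images.
Suppose that there is at most one critical vertex.
Traverse a cycle, starting at the critical vertex if the cycle contains it.
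Its image is a closed walk that never backtracks at an intermediate vertex, and such a walk cannot lie in a tree.
So the image of every cycle contains a cycle.
By Theorem \ref{thm:collapse}, there are then no cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The Apollonian gasket is a round gasket with three mutually tangent disks.
Its contact graph is not bipartite, so Corollary \ref{cor:bip} applies.
\end{proof}

Theorem \ref{thm:collapse} rests on two lemmas.
Say that an open set $X$ \emph{fills} a point $p$ if, in a local coordinate,
$$
\dist(z,X)=o(|z-p|)\qquad\text{as }z\to p.
$$
If $X$ fills $p$, then $g(X)$ fills $g(p)$ whenever $g$ is quasiconformal, or holomorphic and non-constant.
In the first case this follows from local quasisymmetry, and in the second from the normal form $z\mapsto z^k$.
Looking at the round gasket, we obtain three facts.
\begin{enumerate}[label=(\alph*)]
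\item No Fatou component fills one of its boundary points.
\item If $U$ and $V$ have contact point $p$, then $U\cup V$ fills $p$.
\item In that case $\overline U\cup\overline V$ is not a neighborhood of $p$.
\end{enumerate}

\begin{lem}\label{lem:simp}
If $U$ and $V$ have contact point $p$, then $f(U)$ and $f(V)$ are distinct, with contact point $f(p)$.
\end{lem}
\begin{proof}
The point $f(p)$ lies on the boundaries of $f(U)$ and $f(V)$.
By (b), $f(U)\cup f(V)$ fills it.
By (a), $f(U)\neq f(V)$.
\end{proof}

This defines the map $f_*$.

\begin{lem}\label{lem:per}
Distinct periodic edges of $f_*$ have no common vertex.
\end{lem}
\begin{proof}
Let $[U,V]$ be a periodic edge with contact point $p$.
Choose an iterate $g$ of $f$ fixing $U$ and $V$.
Then $g(p)=p$, and the multiplier $\lambda$ satisfies $|\lambda|\geq1$ because $p\in\cJ(f)$.
Replacing $g$ by $g^2$, we may assume that $g$ preserves each side of $p$ in $\partial U$.

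Since $p$ is an isolated fixed point, either $g$ or its local inverse moves a short arc of $\partial U$ ending at $p$ into itself, towards $p$.
The Snail Lemma \cite[Lemma 16.2]{Mil06} states that a germ with such an invariant path is attracting or has multiplier $1$.
Hence $|\lambda|>1$ or $\lambda=1$.

Suppose that $|\lambda|>1$, and use a coordinate in which $p=0$ and $g(z)=\lambda z$.
For $z$ near $0$, (b) gives points $z_n\in U\cup V$ with $|z_n-\lambda^{-n}z|=o(|\lambda|^{-n})$.
The points $\lambda^nz_n$ lie in $U\cup V$ and tend to $z$.
This contradicts (c).

So $\lambda=1$.
The attracting petals at $p$ lie in distinct Fatou components having $p$ on their boundary \cite[\S10]{Mil06}, and the only such components are $U$ and $V$.
If there were just one petal, its component would contain sectors at $p$ of angle arbitrarily close to $2\pi$, contradicting (a).
So both $U$ and $V$ contain a petal, and $g^n\to p$ on both.

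Now if two periodic edges share a vertex $U$, then the orbits in $U$ under a common iterate converge to both contact points.
So the edges coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Every Fatou component is eventually periodic \cite{Sul85}.
An edge is determined by its endpoints, so every edge is eventually periodic.
The image of a cycle under a high iterate is thus a connected union of periodic edges.
By Lemma \ref{lem:per}, it is a single edge.
\end{proof}

\section{Piecewise M\"obius structure}\label{sec:PM}
Let $f$ be a rational map without critical points on $\cJ(f)$.
Suppose that a quasiconformal map $\phi$ takes $\cJ(f)$ onto a Kleinian packing $\Lambda$, with group $\Gamma$ and set of disks $\cP$.
Put $F=\phi\circ f\circ\phi^{-1}$.
Then $F$ maps each $D\in\cP$ onto a disk $F(D)\in\cP$, and $\partial D$ onto $\partial F(D)$.
Near each point of $\Lambda$, it is a quasiconformal homeomorphism.
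The goal of this section is the following.

\begin{theorem}\label{thm:PM}
There are finitely many M\"obius maps $M_1,\dots,M_k$ such that
$$
F(z)\in\{M_1(z),\dots,M_k(z)\}\qquad\text{for all }z\in\Lambda.
$$
\end{theorem}

We use the convergence property of $\Gamma$.
Every sequence of distinct elements has a subsequence $\gamma_n$ for which there are $z,w\in\Lambda$ with
\begin{equation}\label{eq:conv}
\gamma_n\to z\quad\text{locally uniformly on }\Chat-\{w\}.
\end{equation}
Every $z\in\Lambda$ arises in this way.

We also use the Lorentz model.
Points of $\Chat$ are null lines in $\R^{3,1}$, and round disks $D$ correspond homeomorphically to vectors $v_D$ with $\langle v_D,v_D\rangle=1$.
The M\"obius group is the identity component of $O(3,1)$.
For distinct $D,D'\in\cP$ we have $\langle v_D,v_{D'}\rangle=-\cosh d(D,D')$.
By Lemma \ref{lem:KP}(2), the set
$$
\Delta=\{\langle v_D,v_{D'}\rangle : D,D'\in\cP\}
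$$
has no accumulation point in $\R$.

The vectors $v_D$, $D\in\cP$, span $\R^{3,1}$.
Indeed, by \eqref{eq:conv} there are disks of $\cP$ shrinking to any given $z\in\Lambda$, and their lines $\R v_D$ tend to the null line $z$.
These null lines lie in no hyperplane, since $\Lambda$ lies in no circle.
Fix a set $\cA\subset\cP$ of four disks whose vectors form a basis.
A M\"obius map is determined by the images of the disks in $\cA$, or in any translate of $\cA$.

\begin{lem}\label{lem:zoom}
Let $\cS\subset\cP$ be a finite set containing $\cA$.
For all but finitely many $\gamma\in\Gamma$, there is a M\"obius map $M_\gamma$ with
$$
F(\gamma D)=M_\gamma(\gamma D)\qquad\text{for all }D\in\cS.
$$
\end{lem}
\begin{proof}
Suppose that this fails for a sequence of distinct elements $\gamma_n$.
We may assume \eqref{eq:conv}.
On a small neighborhood of $z$, the map $F$ agrees with a quasiconformal homeomorphism $\Phi$ of $\Chat$ \cite[\S II.8]{LV73}.
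Choose M\"obius maps $A_n$ so that $A_n\Phi\gamma_n$ fixes $0,1,\infty$.
These maps are uniformly quasiconformal, so a subsequence converges uniformly to a quasiconformal homeomorphism $h$.
By \eqref{eq:conv},
$$
A_nF\gamma_n\to h\quad\text{locally uniformly on }\Chat-\{w\}.
$$

For $D\in\cP$, let $D_n$ be the round disk $A_nF\gamma_n(D)$.
We claim that $h(D)$ is round and that $D_n\to h(D)$.
\begin{proof}[Proof of the claim]
The images of three points of $\partial D-\{w\}$ have distinct limits, so the circles $\partial D_n$ converge to a circle.
This circle contains $h(\partial D-\{w\})$, and hence equals the Jordan curve $h(\partial D)$.
For a fixed $\zeta\in D$, the points $A_nF\gamma_n(\zeta)\in D_n$ tend to $h(\zeta)$.
So the limit of $D_n$ is the side $h(D)$ of this circle.
\end{proof}

By Theorem \ref{thm:BKM} and Lemma \ref{lem:KP}(1), $h$ agrees on $\Lambda$ with a M\"obius map.
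Composing each $A_n$ with the inverse of this map, we may assume that $D_n\to D$ for every $D\in\cP$.
Then
$$
\langle v_{F(\gamma_nD)},v_{F(\gamma_nD')}\rangle=\langle v_{D_n},v_{D'_n}\rangle\longrightarrow\langle v_D,v_{D'}\rangle.
$$
The left side lies in $\Delta$.
So for all large $n$,
\begin{equation}\label{eq:gram}
\langle v_{D_n},v_{D'_n}\rangle=\langle v_D,v_{D'}\rangle\qquad\text{for all }D,D'\in\cS.
\end{equation}

Let $L_n$ be the linear map with $L_nv_D=v_{D_n}$ for $D\in\cA$.
It tends to the identity, and by \eqref{eq:gram} it preserves the form.
So it is a M\"obius map for large $n$.
For $D\in\cS$, the vectors $L_nv_D$ and $v_{D_n}$ have the same products with the basis $\{v_{D'_n}:D'\in\cA\}$, again by \eqref{eq:gram}.
Hence $D_n=L_n(D)$.
Thus $M_{\gamma_n}=A_n^{-1}L_n\gamma_n^{-1}$ has the required property, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PM}]
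Let $T$ be a finite generating set of $\Gamma$ containing the identity.
Apply Lemma \ref{lem:zoom} to $\cS=\bigcup_{t\in T}t\cA$.
If $t\in T$ and both $M_\gamma$ and $M_{\gamma t}$ are defined, then they agree on the disks of $\gamma t\cA$, so they are equal.
Deleting finitely many vertices from the Cayley graph leaves finitely many components.
Hence $M_\gamma$ takes only finitely many values $M_1,\dots,M_k$.

Given $z\in\Lambda$, choose $\gamma_n$ as in \eqref{eq:conv} with $M_{\gamma_n}=M_i$ independent of $n$.
At most two disks have $w$ in their closure, so $\gamma_nD$ shrinks to $z$ for some $D\in\cA$.
The disks $F(\gamma_nD)=M_i(\gamma_nD)$ then shrink to both $F(z)$ and $M_i(z)$.
\end{proof}

\section{The break graph and quasiconformal non-equivalence}\label{sec:BG}
In this section we prove Theorems \ref{thm:C} and \ref{thm:B}.
We keep the notation of \S\ref{sec:PM}, and take $M_1,\dots,M_k$ distinct.
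A disk $D\in\cP$ is \emph{critical} if $\phi^{-1}(D)$ contains a critical point of $f$.

Let $\Sigma$ be the finite set of points of $\Lambda$ at which two of the $M_i$ agree.
For $z\in\Lambda-\Sigma$, let $\mu(z)$ be the unique $M_i$ with $F(z)=M_i(z)$.
The finitely many level sets of $\mu$ are closed in $\Lambda-\Sigma$, so $\mu$ is locally constant.
In particular, $\mu$ has two one-sided values at each point of a circle $\partial D$.
The point is a \emph{break point} of $D$ if these values differ.
Break points lie in $\Sigma$, and $F$ is M\"obius on the arc between two consecutive ones.

\begin{lem}\label{lem:edge}
Let $p$ be a break point of $D$, with one-sided values $M$ and $M'$.
Then $p$ is the contact point of $D$ with another disk $D'$, and is a break point of $D'$.
Moreover, $M^{-1}M'$ is parabolic with fixed point $p$.
\end{lem}
\begin{proof}
Let $X$ be obtained from $\Chat$ by removing $\Sigma$ and the finitely many open disks of $\cP$ whose boundaries meet $\Sigma$.
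On the boundary of every other disk $\mu$ is constant, and we extend it over that disk by the same constant.
The extension is locally constant on $X$.
Indeed, take a round neighborhood $W$ of $z\in\Lambda-\Sigma$ that misses $\Sigma$, with $\mu$ constant on $W\cap\Lambda$.
Any disk of $\cP$ that meets $W$ has a boundary point in $W$, so $\mu$ is constant on $W\cap X$.

Now let $W$ be a small round neighborhood of $p$.
If $p$ were not a contact point, then $W\cap X=W-(D\cup\{p\})$ would be connected, and $M=M'$.
So $D$ touches a disk $D'$ at $p$, and $W\cap X$ consists of the two horns between $D$ and $D'$.
The function $\mu$ equals $M$ on one horn and $M'$ on the other.
Each horn contains an arc of $\partial D$ and an arc of $\partial D'$ ending at $p$.
Hence $p$ is a break point of $D'$.

It also follows that $M$ and $M'$ both send $p$, $\partial D$, $\partial D'$ to $F(p)$, $\partial F(D)$, $\partial F(D')$.
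With $p$ at $\infty$, the map $M^{-1}M'$ is a complex affine map preserving each of two parallel lines.
So it is a translation.
\end{proof}

\begin{lem}\label{lem:val}
A critical disk has at least three break points.
Any other disk has either none or at least four.
\end{lem}
\begin{proof}
If $D$ is critical, then $F:\partial D\to\partial F(D)$ has degree at least $2$.
So it is not M\"obius, and $D$ has a break point.

No disk has exactly one break point, since the rest of its boundary would be a single arc.
If a disk had exactly two, then $M^{-1}M'$ would be a parabolic map with two fixed points, by Lemma \ref{lem:edge}.

Suppose that $D$ is not critical and has exactly three break points $p_1,p_2,p_3$.
Then $F$ is injective on $\partial D$, so there is a M\"obius map $A$ such that $AF$ fixes each $p_i$.
Thus $AF$ is a homeomorphism of $\partial D$ preserving each of the three arcs.
On the arc from $p_i$ to $p_j$, it is a M\"obius map fixing both endpoints.
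The two multipliers of this map are positive, and their product is $1$.
By Lemma \ref{lem:edge}, the two pieces meeting at $p_i$ have the same multiplier $\lambda_i$ there.
Hence
$$
\lambda_1\lambda_2=\lambda_2\lambda_3=\lambda_3\lambda_1=1,
$$
and $\lambda_1=\lambda_2=\lambda_3=1$.
All three pieces are then the identity, so there are no break points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \S\ref{sec:KG}, we may assume that the limit set is a Kleinian packing.
Define the \emph{break graph} $\cB$ by taking the disks that have a break point as vertices, and the break points as edges.
By Lemma \ref{lem:edge}, it is a finite subgraph of the contact graph.
So it is simple and planar, and it is bipartite by Corollary \ref{cor:bip}.

Let $\cB$ have $v$ vertices and $e$ edges, and let $c$ be the number of critical disks.
Since the critical points of $f$ lie in the Fatou set, $c\geq1$.
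By Lemma \ref{lem:val}, we have $v\geq4$ and $2e\geq 4v-c$.
On the other hand, Euler's formula gives $e\leq 2v-4$ for any simple planar bipartite graph with at least three vertices.
Therefore
$$
4v-c\leq 2e\leq 4v-8,
$$
and $c\geq8$.
As $f$ has at most $2\deg f-2$ critical points, $\deg f\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\cJ(f)$ is quasiconformally homeomorphic to $\Lambda$, and hence to a Kleinian packing.
By Lemma \ref{lem:KP}(3), the Fatou graph contains a cycle.
By Corollary \ref{cor:bip}, two Fatou components contain critical points.
A quadratic map has only two critical points, so none lies on $\cJ(f)$.
Theorem \ref{thm:C} now gives $\deg f\geq5$, a contradiction.
\end{proof}

\begin{remark}
The graph of the cube is planar and bipartite, and has eight vertices, all of valence $3$.
So the count above cannot by itself exclude degree $5$.
\end{remark}

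\begin{thebibliography}{LLMM23}

\bibitem[Ahl66]{Ahl66}
L. Ahlfors.
\newblock Fundamental polyhedrons and limit point sets of Kleinian groups.
\newblock {\em Proc. Nat. Acad. Sci.}, 55: 251--254, 1966.

\bibitem[BKM09]{BKM09}
M. Bonk, B. Kleiner and S. Merenkov.
\newblock Rigidity of Schottky sets.
\newblock {\em Amer. J. Math.}, 131(2): 409--443, 2009.

\bibitem[BLM16]{BLM16}
M. Bonk, M. Lyubich and S. Merenkov.
\newblock Quasisymmetries of Sierpi\'nski carpet Julia sets.
\newblock {\em Adv. Math.}, 301: 383--422, 2016.

\bibitem[LV73]{LV73}
O. Lehto and K. Virtanen.
\newblock {\em Quasiconformal Mappings in the Plane}, second edition.
\newblock Springer, 1973.

\bibitem[LLMM23]{LLMM23}
R. Lodge, M. Lyubich, S. Merenkov and S. Mukherjee.
\newblock On dynamical gaskets generated by rational maps, Kleinian groups, and Schwarz reflections.
\newblock {\em Conform. Geom. Dyn.}, 27: 1--54, 2023.

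\bibitem[LMM26]{LMM26}
Y. Luo, M. Mj and S. Mukherjee.
\newblock Universality of the Basilica.
\newblock {\em arXiv:2601.13553}, 2026.

\bibitem[LN24]{LN24}
Y. Luo and D. Ntalampekos.
\newblock Uniformization of gasket Julia sets.
\newblock {\em arXiv:2411.17227}, 2024.

\bibitem[LZ23]{LZ23}
Y. Luo and Y. Zhang.
\newblock Circle packings, renormalizations and subdivision rules.
\newblock {\em arXiv:2308.13151}, 2023.

\bibitem[LZ24]{LZ24}
Y. Luo and Y. Zhang.
\newblock On quasiconformal non-equivalence of gasket Julia sets and limit sets.
\newblock {\em arXiv:2402.12709}, 2024.

\bibitem[MRW22]{MRW22}
D. Marshall, S. Rohde and Y. Wang.
\newblock Piecewise geodesic Jordan curves I: weldings, explicit computations, and Schwarzian derivatives.
\newblock {\em arXiv:2202.01967}, 2022.

\bibitem[MT98]{MT98}
K. Matsuzaki and M. Taniguchi.
\newblock {\em Hyperbolic Manifolds and Kleinian Groups}.
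\newblock Oxford University Press, 1998.

\bibitem[McM90]{McM90}
C. McMullen.
\newblock Iteration on Teichm\"uller space.
\newblock {\em Invent. Math.}, 99: 425--454, 1990.

\bibitem[Mer14]{Mer14}
S. Merenkov.
\newblock Local rigidity for hyperbolic groups with Sierpi\'nski carpet boundaries.
\newblock {\em Compos. Math.}, 150(11): 1928--1938, 2014.

\bibitem[Mer26]{Mer26}
S. Merenkov.
\newblock On locally distinguishing Sierpi\'nski dynamical systems.
\newblock {\em arXiv:2606.18505}, 2026.

\bibitem[Mil06]{Mil06}
J. Milnor.
\newblock {\em Dynamics in One Complex Variable}, third edition.
\newblock Princeton University Press, 2006.

\bibitem[OT99]{OT99}
V. Ovsienko and S. Tabachnikov.
\newblock Projective geometry of polygons and discrete 4-vertex and 6-vertex theorems.
\newblock {\em arXiv:math/9909150}, 1999.

\bibitem[Sul85]{Sul85}
D. Sullivan.
\newblock Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains.
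\newblock {\em Ann. of Math. (2)}, 122: 401--418, 1985.

\end{thebibliography}
\end{document}
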